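\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Cs}{\textup{C}^*}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Hi}{\mathcal H}
\newcommand{\B}{\mathbb B}
\newcommand{\M}{\mathbb M}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\acts}{\curvearrowright}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Selflessness and pure infiniteness for $\Cs$-algebras associated with compressible boundaries}
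\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $X$ be a nontrivial boundary of a countable group $\Gamma$ in which some nonempty open set can be moved into every other. We prove that inducing a centrally extendable character from a generic stabilizer produces a selfless $\Cs$-algebra. For extreme boundaries this is due to Ozawa and to Flores and Gondek. In particular, $\Cs_r\Gamma$ is selfless once $\Gamma$ has a topologically free boundary on which one nontrivial element has an attracting fixed point. Without topological freeness, we obtain pure infiniteness under the weaker $n$-filling condition. For faithful extreme boundaries, we allow any point and any representation of its stabilizer: full elements satisfy strict comparison, and all simple quotients are selfless.
\end{abstract}

\section{Introduction}

Much of what is known about the $\Cs$-algebras of a non-amenable group $\Gamma$ comes from its boundary actions. By the theorem of Kalantar and Kennedy \cite{KK17}, $\Cs_r\Gamma$ is simple exactly when $\Gamma$ has a topologically free boundary. After Amrutam, Gao, Kunnawalkam Elayavalli and Patchell proved strict comparison for free groups \cite{AGKEP25}, Ozawa showed that a topologically free \emph{extreme} boundary makes $\Cs_r\Gamma$ selfless \cite{Oz25}, in the following sense.

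\begin{defn}[\cite{Ro25}]
A \emph{$\Cs$-probability space} $(\A,\varphi)$ is a unital $\Cs$-algebra with a state whose GNS representation is faithful. It is \emph{selfless} if $\A\neq\C$ and, for some ultrafilter $\mathcal U$, the diagonal map $\A\to\A^{\mathcal U}$ extends from the first factor to a state-preserving embedding of the reduced free product $(\A,\varphi)\star(\A,\varphi)$ into $(\A^{\mathcal U},\varphi^{\mathcal U})$.
\end{defn}

When the boundary $X$ is not topologically free, the role of the regular representation is played by representations induced from a stabilizer $\Gamma_x$, with $x$ in the set $X_0$ of generic points \cite{KS22}. Flores and Gondek \cite[Theorem 1.5]{FG26} extended Ozawa's theorem to this setting. They proved that if $X$ is an extreme boundary, $x\in X_0$, and $\chi$ is a character of $\Gamma_x$ that is \emph{centrally extendable} (the restriction of a conjugation-invariant function on $\Gamma$), then $\Ind_{\Gamma_x}^\Gamma\chi$ generates a selfless $\Cs$-algebra.

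In the first half of this article, we dispense with extreme proximality. That condition asks that every non-dense open set can be moved into every nonempty open set. We call $X$ \emph{compressible} if this holds for \emph{one} nonempty open set, following the terminology of \cite{CRW17}. For example, a boundary is compressible as soon as some group element has an attracting fixed point. Throughout, $N$ denotes the kernel of the action.

\begin{thm}[see Theorem \ref{main}]\label{A}
Let $X$ be a compressible $\Gamma$-boundary with $\#X>1$, let $x\in X_0$, and let $\chi:\Gamma_x\to\T$ be a centrally extendable character. Then $\A=\Cs_{\Ind_{\Gamma_x}^\Gamma\chi}\Gamma$ is selfless with respect to its canonical vector state $\varphi$. Moreover:
\begin{enumerate}
\item[(i)] if $\Gamma/N\acts X$ is topologically free, then $\A$ is simple, $\varphi$ is its only tracial state, and $\A$ has strict comparison and stable rank one;
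\item[(ii)] otherwise, $\A$ is simple and purely infinite.
\end{enumerate}
In particular, $\Cs_r\Gamma$ is selfless for every nontrivial group $\Gamma$ with a topologically free compressible boundary.
\end{thm}

The closest earlier results beyond extreme boundaries concern $\Cs_r\Gamma$ and use Ozawa's Powers--Haagerup--Pisier (PHP) property \cite{Oz25}. They cover linear groups with trivial amenable radical \cite{Vi26} and transversely contractive actions \cite{LBLV26}. The proof in \cite{FG26} uses a version of the same property from \cite{HKEPR25}. These criteria control the contracting elements together with their inverses, and they need the sets where contraction fails to overlap very little. Theorem \ref{A} assumes nothing about the contracting elements outside one open set. We do not claim Property PHP, or the complete selflessness that it yields.

Our proof does not construct free elements. We establish comparison directly and then apply theorems of Robert \cite{Ro26} and Ozawa \cite{Oz25}. The main point is that compressibility lets one carry out Powers averaging on elements $c_1,\dots,c_m$ that are revealed \emph{one at a time}, with $m$ fixed in advance (Lemma \ref{online}). This leaves room for a Gram--Schmidt procedure, which places every element of small enough rank under a given one (Proposition \ref{small}).

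For part (ii), less is needed. Following Jolissaint and Robertson \cite{JR00}, who used the notion for crossed products, $X$ is \emph{$n$-filling} if any $n$ nonempty open sets can be translated so as to cover $X$. Extreme boundaries are the case $n=2$, and every compressible boundary is $n$-filling for some $n$.

\begin{thm}[see Theorem \ref{filling}]
Let $X$ be an $n$-filling $\Gamma$-boundary such that $\Gamma/N\acts X$ is not topologically free. For $x$ and $\chi$ as in Theorem \ref{A}, the algebra $\Cs_{\Ind_{\Gamma_x}^\Gamma\chi}\Gamma$ is simple, purely infinite, and selfless.
\end{thm}

In the second half, we return to extreme boundaries and remove the other hypotheses of \cite[Theorem 1.5]{FG26}: the point is arbitrary, and the character is replaced by any unitary representation. The algebras need no longer be simple, so the conclusion concerns full elements.

\begin{thm}[see Theorem \ref{allreps}]\label{B}
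Let $X$ be an extreme $\Gamma$-boundary with $\#X>2$, let $x\in X$, and let $\sigma$ be a unitary representation of $\Gamma_x$. Suppose that $N$ acts by scalars in $\pi=\Ind_{\Gamma_x}^\Gamma\sigma$, which is automatic for faithful actions. Let $\A$ be a nonzero quotient of $\Cs_\pi\Gamma$, and let $a,b\in\M_r(\A)_+$ with $b$ full.
\begin{enumerate}
\item[(i)] If $\A$ has a tracial state $\tau$, then $\tau$ is unique, and $d_\tau(a)<d_\tau(b)$ implies $a\precsim b$.
\item[(ii)] If $\A$ has no tracial state, then $a\precsim b$.
\end{enumerate}
If $\A$ is simple, it is selfless with respect to $\tau$ in case \textup{(i)}, and to every state in case \textup{(ii)}.
\end{thm}

In the absence of topological freeness, one need not even assume that $\pi$ is induced.

\begin{cor}[see Corollary \ref{faithful}]
Suppose that $\Gamma$ has a faithful extreme boundary that is not topologically free. Then every simple $\Cs$-algebra generated by an injective unitary representation of $\Gamma$ is selfless with respect to a suitable state. It is either purely infinite or equal to $\Cs_r\Gamma$.
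\end{cor}

For the regular representation of certain groups of homeomorphisms, including Thompson's group $V$, selflessness was proved by Arimoto \cite{Ar26}.

We close with an application of Theorem \ref{A} to homeomorphisms of compact groups. For tori, which carry no extremely proximal action in dimension at least two, it reads as follows.

\begin{thm}[see Corollary \ref{torus}]\label{C}
Let $\Gamma$ be a countable group of homeomorphisms of $\T^d$. Suppose that $\Gamma$ contains a minimal translation and a map with an attracting fixed point whose basin has measure greater than $1/2$. Then $\Cs_{\lambda_{\Gamma/\Gamma_x}}\Gamma$ is selfless for generic $x$. If $\Gamma$ consists of real-analytic maps, then $\Cs_r\Gamma$ is selfless. The constant $1/2$ is optimal.
\end{thm}

We do not treat arbitrary boundaries. Removing compressibility from Theorem \ref{A}(i) would show that $\Cs_r\Gamma$ is selfless for every nontrivial $\Cs$-simple group, and this problem \cite[Problem XCI]{STW25} is not settled here.

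\section{Preliminaries}

\subsection*{Topological dynamics}
The group $\Gamma$ is countable and discrete, and $X$ is a compact Hausdorff $\Gamma$-space. We write $\Gamma_x^\circ\leq\Gamma_x$ for the subgroup of elements acting trivially near $x$. The set $X_0=\{x:\Gamma_x=\Gamma_x^\circ\}$ is a dense $G_\delta$ \cite[Section 2]{LBMB18}. The action $\Gamma/N\acts X$ is \emph{topologically free} if only elements of $N$ fix a nonempty open set pointwise.

The space $X$ is a \emph{boundary} if the orbit closure of every probability measure on $X$ contains every Dirac measure. A boundary with more than one point is minimal and has no isolated points, so its orbits are infinite. The space $X$ is an \emph{extreme boundary} if for all nonempty open $U,V$ some $t\in\Gamma$ satisfies $t(X\setminus U)\subset V$. If $\#X>2$, it is then a boundary \cite[Theorem 2.3]{Gl74}.

A nonempty open set $O$ is \emph{compressible} if for every nonempty open $U$ some $t\in\Gamma$ satisfies $tO\subset U$. If $X$ is minimal, finitely many translates of $O$ cover $X$, say $n$, and then $X$ is $n$-filling.

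The next lemma is the usual link between boundaries and Powers averaging; compare \cite{Ha16,Ke20}.

\begin{lem}\label{most}
Let $X$ be a $\Gamma$-boundary, $U\subset X$ nonempty and open, and $\eps>0$. There are $g_1,\dots,g_m\in\Gamma$ such that $\frac1m\sum_l1_U(g_ly)\geq1-\eps$ for all $y\in X$.
\end{lem}
\begin{proof}
Take $y_0\in U$ and $f\in C(X)$ with $0\leq f\leq1_U$ and $f(y_0)=1$. Suppose that the convex hull of $\{f\circ g:g\in\Gamma\}$ misses the open convex set $\{h\in C(X,\mathbb R):\min h>1-\eps\}$. By Hahn--Banach, some probability measure $\nu$ satisfies $\int f\,d(g\nu)\leq1-\eps$ for all $g$. This contradicts $\delta_{y_0}\in\overline{\Gamma\nu}$. Hence some convex combination lies in that open set, and its weights can be taken rational.
\end{proof}

\subsection*{Comparison of positive elements}
Let $\A$ be a unital $\Cs$-algebra. For positive matrices $a,b$ over $\A$, we write $a\precsim b$ if $a$ is a norm limit of elements $z^*bz$. An element is \emph{full} if it lies in no proper ideal. We use the following standard facts freely.
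\begin{itemize}
\item If $a\leq c+\eps$, then $(a-\eps)_+\precsim c$. If $(a-\eps)_+\precsim b$ for all $\eps>0$, then $a\precsim b$.
\item We have $z^*z\precsim zz^*$. If $z$ lies in the closed right ideal generated by $b$, then $z^*z\precsim b$.
\item We have $a+b\precsim a\oplus b$, and the reverse holds if $ab=0$.
\item If $\A$ is simple and infinite-dimensional, every nonzero hereditary subalgebra of $\M_r(\A)$ contains arbitrarily many pairwise orthogonal nonzero positive elements.
\end{itemize}

A simple $\A\neq\C$ is \emph{purely infinite} if $1\precsim b$ for all nonzero $b\in\A_+$. A tracial state $\tau$ is extended to $\M_r(\A)$ without normalization, and $d_\tau(a)=\lim_k\tau(a^{1/k})$. This function is monotone for $\precsim$ and additive on direct sums. We say that $\A$ has \emph{strict comparison} with respect to $\tau$ if $d_\tau(a)<d_\tau(b)$ implies $a\precsim b$ for positive matrices $a,b$. This is equivalent to the same condition in the stabilization of $\A$.

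Selflessness enters our proofs only through the following results.

\begin{thm}\label{known}
Let $\A$ be a simple, unital, infinite-dimensional $\Cs$-algebra.
\begin{enumerate}
\item[(a)] \textup{\cite[Theorem 3]{Oz25}} If $\A$ is purely infinite, it is selfless with respect to every state.
\item[(b)] \textup{\cite[Theorem 1.1]{Ro26}} If $\A$ has a unique tracial state $\tau$ and strict comparison with respect to $\tau$, then $(\A,\tau)$ is selfless.
\item[(c)] \textup{\cite[Theorem 3.1]{Ro25}} If $\A$ is selfless with respect to a trace, it has stable rank one.
\end{enumerate}
\end{thm}

\subsection*{Unitary representations and induction}
We write $\Cs_\pi\Gamma$ for the $\Cs$-algebra generated by $\pi(\Gamma)$. Given $x\in X$ and a unitary representation $(\sigma,\mathcal K)$ of $\Gamma_x$, let $\Hi$ be the space of functions $\xi:\Gamma\to\mathcal K$ that satisfy $\xi(th)=\sigma(h)^{-1}\xi(t)$ for $h\in\Gamma_x$ and are square-summable over $\Gamma/\Gamma_x$. Then $\pi=\Ind_{\Gamma_x}^\Gamma\sigma$ acts on $\Hi$ by left translation. Each subset $E\subset X$ gives a projection $P(E)\in\B(\Hi)$, with
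\[
[P(E)\xi](t)=1_E(tx)\xi(t),\qquad \pi(g)P(E)\pi(g)^*=P(gE).
\]
The elements provided by Lemma \ref{most} satisfy
\begin{equation}\label{mostP}
\frac1m\sum_{l=1}^m\pi(g_l)^*P(U)\pi(g_l)\geq1-\eps.
\end{equation}
If $\sigma=\chi$ is a character, a unit vector supported on $\Gamma_x$ is cyclic. It defines the \emph{canonical vector state} $\varphi$, for which $\varphi(\pi(g))$ equals $\chi(g)$ on $\Gamma_x$ and $0$ elsewhere.

\section{Compression and strict comparison}

In this section, $(\A,\varphi)$ is a $\Cs$-probability space with $\A\subset\B(\Hi)$ unitally. We assume that $\A$ is separable and infinite-dimensional.

\begin{defn}\label{CP}
The pair $(\A,\varphi)$ has the \emph{compression property} if there is a projection $P\in\B(\Hi)$ such that, for all $\eps>0$ and $c\in\A$:
\begin{enumerate}
\item[(a)] there are unitaries $u_1,\dots,u_m\in\A$ with $\frac1m\sum_lu_l^*Pu_l\geq1-\eps$;
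\item[(b)] there is a unitary $v\in\A$ with $\|Pv^*cvP-\varphi(c)P\|\leq\eps$.
\end{enumerate}
\end{defn}

It is essential that $P$ does not depend on $c$. A projection that depends on $c$ still gives the classical consequences of Powers averaging, which we record first.

\begin{lem}\label{powers}
Let $c\in\A$ and $\lambda\in\C$. Suppose that for every $\eps>0$ there are a projection $Q\in\B(\Hi)$ and unitaries $u_1,\dots,u_m\in\A$ with
\[
\|QcQ-\lambda Q\|\leq\eps\qquad\text{and}\qquad\frac1m\sum_lu_l^*Qu_l\geq1-\eps.
\]
Then $\tau(c)=\lambda$ for every tracial state $\tau$ of $\A$. If the hypothesis holds for every $c$, with $\lambda=\varphi(c)$, then $\A$ is simple.
\end{lem}
\begin{proof}
Put $\Phi(\cdot)=\frac1m\sum_lu_l^*(\cdot)u_l$ and write $c-QcQ=(1-Q)c+Qc(1-Q)$. Since $\|\Phi(1-Q)\|\leq\eps$, the Cauchy--Schwarz inequality gives
\[
\|\Phi(c)-\lambda\|\leq2\sqrt\eps\,\|c\|+\eps+\eps|\lambda|.
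\]
So $\lambda1$ is in the closed convex hull of the unitary orbit of $c$, which proves the first claim. The state $\varphi$ plays no part in it. For the second claim, a nonzero closed ideal contains some $c$ with $\varphi(c)\neq0$, because the GNS representation is faithful. It therefore contains $1$.
\end{proof}

Under the compression property, the lemma applies with $Q=vPv^*$ and the unitaries $vu_l$. Thus $\A$ is simple and has no tracial state other than, possibly, $\varphi$.

\begin{lem}\label{online}
Suppose that $(\A,\varphi)$ has the compression property, and let $0<\beta\leq1$. There are self-adjoint $h_1,\dots,h_m\in\B(\Hi)$ with $\sum_lh_l\geq1$ and the following property. For every $l$ and every positive contraction $c\in\A$ with $\varphi(c)\geq\beta$, there is a unitary $w\in\A$ with $w^*cw\geq h_l$.
\end{lem}
\begin{proof}
Take $u_1,\dots,u_m$ from Definition \ref{CP}(a) with $\eps=\beta/16$. By repeating the list, we may assume $m\geq8/\beta$. Put
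\[
h=\tfrac\beta4-2(1-P),\qquad h_l=u_l^*hu_l.
\]
Then $\sum_lh_l\geq m(\beta/4-\beta/8)\geq1$.

Given $c$, Definition \ref{CP}(b) provides a unitary $v$ such that $d=v^*cv$ satisfies $PdP\geq\frac\beta2P$. From $d^{1/2}P=d^{1/2}-d^{1/2}(1-P)$ we get $PdP\leq2d+2(1-P)d(1-P)$. Hence
\[
d\geq\tfrac\beta4P-(1-P)\geq h,
\]
and we take $w=vu_l$.
\end{proof}

The next proposition is the main step of the paper.

\begin{prop}\label{small}
Suppose that $(\A,\tau)$ has the compression property and $\tau$ is tracial. For every nonzero $b\in\A_+$ there is $\delta>0$ such that every $a\in\A_+$ with $d_\tau(a)<\delta$ satisfies $a\precsim b$.
\end{prop}
\begin{proof}
We may assume that $a$ and $b$ are contractions. As $\A$ is simple, $\beta=\tau(b^2)/2$ is positive. Take $h_1,\dots,h_m$ from Lemma \ref{online} and put $\delta=\beta/(2m)$. Suppose $d_\tau(a)<\delta$, fix $\eps>0$, and put $\kappa=(\eps/m^2)^2$.

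We construct $z_1,\dots,z_m\in\overline{b\A}\cap\A a^{1/2}$ recursively. Given $z_j$ for $j<l$, set
\[
s_l=\sum_{j<l}z_jz_j^*,\qquad e_l=s_l(s_l+\kappa)^{-1},\qquad c_l=b(1-e_l)^2b,
\]
with $s_1=0$. Then $e_l$ is a positive contraction in $\overline{b\A}$, and
\begin{equation}\label{orth}
\|(1-e_l)z_j\|^2\leq\|(1-e_l)s_l(1-e_l)\|\leq\kappa\qquad(j<l).
\end{equation}
Each $z_j$ lies in $\A a^{1/2}$, so $z_jz_j^*\precsim a$. Therefore $\tau(e_l)\leq d_\tau(s_l)\leq m\delta$, and
\[
\tau(c_l)\geq\tau(b^2)-2\tau(e_l)\geq2\beta-2m\delta=\beta.
\]
Lemma \ref{online} gives a unitary $w_l\in\A$ with $w_l^*c_lw_l\geq h_l$. We complete the recursive step by setting
\[
z_l=(1-e_l)\,b\,w_l\,a^{1/2}.
\]

Now put $z=\sum_lz_l\in\overline{b\A}$. The diagonal terms of $z^*z$ satisfy
\[
\sum_lz_l^*z_l=a^{1/2}\Big(\sum_lw_l^*c_lw_l\Big)a^{1/2}\geq a^{1/2}\Big(\sum_lh_l\Big)a^{1/2}\geq a.
\]
For $j<l$, \eqref{orth} gives $\|z_l^*z_j\|\leq\|(1-e_l)z_j\|\leq\eps/m^2$. Thus $a\leq z^*z+\eps$, and so $(a-\eps)_+\precsim z^*z\precsim b$. Since $\eps$ was arbitrary, $a\precsim b$.
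\end{proof}

To reach strict comparison, we compare in the tracial von Neumann algebra and absorb the error with Proposition \ref{small}. This division of labor is in the spirit of Matui and Sato \cite{MS12}.

\begin{prop}\label{strict}
If $(\A,\tau)$ has the compression property and $\tau$ is tracial, then $\A$ has strict comparison with respect to $\tau$.
\end{prop}
\begin{proof}
Put $\D=\M_r(\A)$. We first extend Proposition \ref{small} to $\D$. Given a nonzero $b\in\D_+$, choose $r$ pairwise orthogonal nonzero positive elements of $\overline{b\D b}$, and let $k_i\in\A_+$ be a nonzero diagonal entry of the $i$-th one. Then $\bigoplus_ik_i\precsim b$. Every $c\in\D_+$ satisfies $c\leq r\bigoplus_ic_{ii}$ and $d_\tau(c_{ii})\leq d_\tau(c)$. So if $d_\tau(c)$ is below the constants that Proposition \ref{small} assigns to $k_1,\dots,k_r$, then $c\precsim\bigoplus_ik_i\precsim b$.

Now let $a,b\in\D_+$ be contractions with $d_\tau(a)<d_\tau(b)$. Among sufficiently many pairwise orthogonal positive elements of norm one in $\overline{b\D b}$, there is one, $b_0$, with $d_\tau(b_0)<d_\tau(b)-d_\tau(a)$. Put
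\[
f=\min(2b_0,1),\qquad b_1=(1-f)b(1-f),\qquad b_2=(b_0-\tfrac12)_+.
\]
The elements $b_1,b_2\in\overline{b\D b}$ are orthogonal, so $b_1\oplus b_2\precsim b$. From $b\leq2b_1+2fbf$ we get $d_\tau(b)\leq d_\tau(b_1)+d_\tau(b_0)$, and hence $d_\tau(a)<d_\tau(b_1)$. Since $b_2\neq0$, there is $\delta>0$ such that $c\precsim b_2$ for all $c\in\D_+$ with $d_\tau(c)<\delta$.

Fix $\eps>0$. As the trace is unique, the weak closure $M$ of $\D$ in its GNS representation is a finite factor, and $d_\tau$ is the trace of the support projection in $M$. So there is a partial isometry $s\in M$ with $s^*s=\operatorname{supp}(a)$ and $ss^*\leq\operatorname{supp}(b_1)$. By Kaplansky's density theorem, $sa^{1/2}$ is a $\|\cdot\|_2$-limit of elements $b_1^{1/k}y'$ with $y'\in\D$ a contraction. Thus some $y\in\overline{b_1\D}$ satisfies $\tau((a-y^*y)^2)<\eps^2\delta$.

Put $c=(a-y^*y-\eps)_+$. Chebyshev's inequality gives $d_\tau(c)<\delta$, and we have $a\leq y^*y+c+\eps$. Therefore
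\[
(a-\eps)_+\precsim y^*y\oplus c\precsim b_1\oplus b_2\precsim b.
\]
Since $\eps$ was arbitrary, $a\precsim b$.
\end{proof}

In the absence of traces, the elements to be averaged can all be chosen at once.

\begin{lem}\label{traceless}
Suppose that $\A$ is simple and has no tracial state. Assume there are $n\in\N$ and $\beta<1$ such that $1\precsim c_1\oplus\dots\oplus c_n$ for all positive contractions $c_l\in\A$ with $\varphi(c_l)\geq\beta$. Then $\A$ is purely infinite.
\end{lem}
\begin{proof}
We claim that for every $b\in\A_+$ of norm one, there is a positive contraction $c\precsim b$ with $\varphi(c)\geq\beta$. Let $M$ be the weak closure of $\A$ in the GNS representation of $\varphi$, and let $q\in M$ be the support of $b$. Since $b$ is full, $1$ is a join of finitely many projections subequivalent to $q$. If $pq$ were finite for a nonzero central projection $p$, then $p$ would be finite, and a trace on $pM$ would give a tracial state of $\A$. So $q$ is properly infinite with central support $1$. As $M$ has separable predual, there is an isometry $s\in M$ with $ss^*=q$. By Kaplansky's theorem, $s$ is a strong limit of contractions $y=b^{1/k}y'$ with $y'\in\A$. Then $\varphi(y^*y)\to1$, and we take $c=y^*y$ for a suitable $y$.

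Given a nonzero $b\in\A_+$, choose pairwise orthogonal positive $b_1,\dots,b_n\in\overline{b\A b}$ of norm one, and take $c_l\precsim b_l$ from the claim. Then $1\precsim\bigoplus_lc_l\precsim\bigoplus_lb_l\precsim b$.
\end{proof}

\begin{thm}\label{criterion}
If $(\A,\varphi)$ has the compression property, then it is simple and selfless. If $\varphi$ is tracial, it is the only tracial state, and $\A$ has strict comparison and stable rank one. Otherwise, $\A$ is purely infinite.
\end{thm}
\begin{proof}
We saw that $\A$ is simple and that any tracial state equals $\varphi$. If $\varphi$ is tracial, apply Proposition \ref{strict} and Theorem \ref{known}(b),(c). If not, take $m$ from Lemma \ref{online} with $\beta=1/2$. For positive contractions $c_1,\dots,c_m$ with $\varphi(c_l)\geq1/2$, there are unitaries $w_l$ with $\sum_lw_l^*c_lw_l\geq1$, so $1\precsim\bigoplus_lc_l$. Lemma \ref{traceless} and Theorem \ref{known}(a) now apply.
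\end{proof}

\section{Selflessness and pure infiniteness for boundaries}

In this section, $X$ is a $\Gamma$-boundary with $\#X>1$, the point $x$ lies in $X_0$, and $\chi:\Gamma_x\to\T$ is a centrally extendable character. We put $\pi=\Ind_{\Gamma_x}^\Gamma\chi$ and $\A=\Cs_\pi\Gamma$, with canonical vector state $\varphi$. Since $\pi$ is cyclic and the orbit of $x$ is infinite, $\A$ is infinite-dimensional. The following facts are essentially contained in \cite{KS22,FG26}; we include a short proof.

\begin{lem}\label{local}
\begin{enumerate}
\item[(a)] For $c\in\A$ and $\eps>0$, every sufficiently small neighborhood $U$ of $x$ satisfies $\|P(U)cP(U)-\varphi(c)P(U)\|\leq\eps$.
\item[(b)] The algebra $\A$ is simple. If $\Gamma/N\acts X$ is topologically free, then $\varphi$ is tracial. Otherwise, $\A$ has no tracial state.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By linearity and density, it suffices to consider $c=\pi(g)$. If $gx\neq x$, then $gU\cap U=\emptyset$ for small $U$, so $P(U)\pi(g)P(U)=0$. If $g\in\Gamma_x=\Gamma_x^\circ$, then $g$ fixes every small $U$ pointwise. Whenever $tx\in U$, we then have $t^{-1}gt\in\Gamma_x$, and
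\[
[\pi(g)\xi](t)=\chi(t^{-1}gt)\xi(t)=\chi(g)\xi(t)
\]
by central extendability. Thus $P(U)\pi(g)=\chi(g)P(U)$.

(b) By (a), \eqref{mostP} and Lemma \ref{powers}, $\A$ is simple and any tracial state equals $\varphi$. If $\Gamma/N\acts X$ is topologically free, then $\Gamma_x=N$, so $\varphi\circ\pi$ is conjugation-invariant. Otherwise, some $g\notin N$ fixes a nonempty open set pointwise. By minimality, one conjugate of $g$ fixes $x$ and another moves $x$. The function $|\varphi\circ\pi|$ takes the values $1$ and $0$ on these conjugates, so $\varphi$ is not tracial.
\end{proof}

\begin{thm}\label{main}
If $X$ is compressible, then $(\A,\varphi)$ has the compression property. Consequently, Theorem \ref{A} holds.
\end{thm}
\begin{proof}
Let $O$ be a compressible open set and put $P=P(O)$. Condition (a) of Definition \ref{CP} is \eqref{mostP}. Given $c$ and $\eps$, take $U$ from Lemma \ref{local}(a) and $t\in\Gamma$ with $tO\subset U$. Then $v=\pi(t)$ satisfies $vPv^*\leq P(U)$, which gives condition (b).

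Theorem \ref{A} now follows from Theorem \ref{criterion} and Lemma \ref{local}(b). For its last assertion, note that $\Gamma_x$ is trivial when $\Gamma\acts X$ is topologically free.
\end{proof}

\begin{thm}\label{filling}
If $X$ is $n$-filling and $\Gamma/N\acts X$ is not topologically free, then $\A$ is simple, purely infinite, and selfless with respect to every state.
\end{thm}
\begin{proof}
By Lemma \ref{local}(b), $\A$ is simple and has no tracial state. Put $\eps=1/(8n)$, and let $c_1,\dots,c_n\in\A$ be positive contractions with $\varphi(c_l)\geq1-\eps$. By Lemma \ref{local}(a), there is an open neighborhood $U$ of $x$ such that, for all $l$,
\[
\|P(U)(1-c_l)\|^2\leq\|P(U)(1-c_l)P(U)\|\leq2\eps.
\]
Hence $\|P(U)\xi\|\leq\|c_l\xi\|+\sqrt{2\eps}\,\|\xi\|$ for all $\xi$, and so $P(U)\leq2c_l+4\eps$. Choose $g_1,\dots,g_n$ with $X=\bigcup_lg_lU$. Then
\[
1\leq\sum_lP(g_lU)\leq2\sum_l\pi(g_l)c_l\pi(g_l)^*+\tfrac12.
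\]
Thus $1\precsim\bigoplus_lc_l$, and we conclude by Lemma \ref{traceless} and Theorem \ref{known}(a).
\end{proof}

\section{Arbitrary representations over extreme boundaries}

Throughout this section, $X$ is an extreme $\Gamma$-boundary with $\#X>2$. For a general inducing representation, the compressions in Lemma \ref{local}(a) are no longer close to scalars. We compensate by finding group elements that commute with them.

For an open set $U$, let $\Gamma_U$ be the subgroup fixing $X\setminus U$ pointwise, and let $\Gamma_U'$ be its commutator subgroup. The first lemma is standard; compare \cite{LBMB18}.

\begin{lem}\label{rigid}
Suppose that $\Gamma/N\acts X$ is not topologically free, and let $U$ be nonempty and open. Then $\Gamma_U'\not\subset N$. Moreover, for every $m$ there are a nonempty open $W\subset U$ and $h_1,\dots,h_m\in\Gamma_U'$ such that the sets $h_jW\subset U$ are pairwise disjoint.
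\end{lem}
\begin{proof}
Some element outside $N$ fixes a nonempty open set $V$ pointwise. Conjugating it by $t$ with $t(X\setminus V)\subset U$ gives $g\in\Gamma_U\setminus N$. Choose a nonempty open $W\subset U$ with $gW\cap W=\emptyset$ and, in the same way, $h\in\Gamma_W\setminus N$. The commutator $hgh^{-1}g^{-1}$ agrees with $h$ on $W$, so it is not in $N$.

For the second claim, start with $W=U$ and $h_1=e$. Given $W$ and $h_1,\dots,h_m$, choose $g\in\Gamma_W'\setminus N$ and a nonempty open $W_1\subset W$ with $gW_1\cap W_1=\emptyset$. The $2m$ sets $h_jW_1$ and $h_jgW_1$ are pairwise disjoint, so induction applies.
\end{proof}

Until the end of the proof of Theorem \ref{allreps}, we fix $\pi=\Ind_{\Gamma_x}^\Gamma\sigma$ as in Theorem \ref{B}, and we put $\A=\Cs_\pi\Gamma\subset\B(\Hi)$.

\begin{lem}\label{labels}
For every finite $F\subset\Gamma$ and $m\in\N$, there are a nonempty open set $W$ and $h_1,\dots,h_m\in\Gamma$ such that, for all $g\in F$ and $E,E'\subset W$,
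\[
P(E)\,\pi(h_j^{-1}gh_k)\,P(E')=\delta_{jk}\,P(E\cap E')\,\pi(g)\,P(E\cap E').
\]
\end{lem}
\begin{proof}
By shrinking once for each element of $F$, we find a nonempty open $U$ such that each $g\in F$ either fixes $U$ pointwise or satisfies $gU\cap U=\emptyset$. Let $F_0$ be the set of elements of the first kind. We claim there are a nonempty open $W\subset U$ and $h_1,\dots,h_m$ such that the $h_jW$ are disjoint subsets of $U$ and each $\pi(h_j)$ commutes with $\pi(F_0)$.

If $\Gamma/N\acts X$ is topologically free, then $\pi(F_0)\subset\pi(N)$ consists of scalars. We take $W\subset U$ non-dense in $X$ and move it into $m$ disjoint open subsets of $U$. Otherwise, take $W$ and $h_j\in\Gamma_U'$ from Lemma \ref{rigid}. Any $g\in F_0$ and $h\in\Gamma_U$ commute as homeomorphisms, so $\pi(g)\pi(h)\pi(g)^*=\omega_g(h)\pi(h)$ for a scalar $\omega_g(h)$. The map $\omega_g$ is a character of $\Gamma_U$, so it is trivial on $\Gamma_U'$. This proves the claim.

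The left side of the asserted identity equals $\pi(h_j)^*P(h_jE)\pi(g)P(h_kE')\pi(h_k)$. If $g\notin F_0$, both sides vanish. If $g\in F_0$, then $\pi(g)$ commutes with all the other factors, and both sides equal $\delta_{jk}\pi(g)P(E\cap E')$.
\end{proof}

For $D\in\M_m(\A)$, write $\Tr D=\sum_jD_{jj}\in\A$. The next construction combines Lemma \ref{labels} and an average over signs with the Haagerup--Pisier splitting of a contracting element \cite{HP93}, as used by Ozawa \cite{Oz25}.

\begin{prop}\label{toeplitz}
Let $\mathcal F\subset\M_m(\A)$ be finite and $\eps>0$. There are $T\in\M_m(\B(\Hi))$ and a completely positive map $\Psi:\A\to\M_m(\B(\Hi))$ such that
\[
T+T^*\in\M_m(\A),\qquad1-\eps\leq\Psi(1)\leq1,\qquad\|T^*DT-\Psi(\Tr D)\|\leq\eps\quad(D\in\mathcal F).
\]
\end{prop}
\begin{proof}
Assume first that $1\in\mathcal F$ and that all entries of the matrices in $\mathcal F$ lie in the span of $\pi(F)$, for a finite $F\subset\Gamma$. We will obtain $T^*DT=\Psi(\Tr D)$ exactly. This forces $\|T\|^2\leq m$, so the general case follows by approximation.

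Take $W$ and $h_j$ from Lemma \ref{labels}. Fix $n>1/\eps$ and put $I=\{\pm1\}^m\times\{1,\dots,n\}$. For $i=(s,l)\in I$, let $y_i=y_s\in\M_{m,1}(\A)$ be the column with entries $s_j\pi(h_j)$. Averaging over the signs gives
\begin{equation}\label{signs}
2^{-m}\sum_sy_sy_s^*=1.
\end{equation}
Choose $2|I|$ pairwise disjoint nonempty open sets $U_i^\pm\subset W$, and $t_i\in\Gamma$ with $t_i(X\setminus U_i^-)\subset U_i^+$. Put $v_i^+=\pi(t_i)(1-P(U_i^-))$ and $v_i^-=P(U_i^-)\pi(t_i)^*$. Then
\[
v_i^++(v_i^-)^*=\pi(t_i),\qquad v_i^\pm=P(U_i^\pm)v_i^\pm,\qquad1-P(U_i^\mp)\leq(v_i^\pm)^*v_i^\pm\leq1.
\]
Define
\[
T=\frac1{\sqrt{2|I|}}\sum_{i,\pm}y_iv_i^\pm y_i^*,\qquad\Psi(c)=\frac1{2|I|}\sum_{i,\pm}y_i(v_i^\pm)^*c\,v_i^\pm y_i^*.
\]
The operator $T+T^*$ is a multiple of $\sum_iy_i(\pi(t_i)+\pi(t_i)^*)y_i^*$, so it lies in $\M_m(\A)$. By \eqref{signs} and disjointness,
\[
0\leq1-\Psi(1)\leq\frac1{2|I|}\sum_sy_s\Big(\sum_{l,\pm}P(U_{s,l}^\pm)\Big)y_s^*\leq\frac1{2n}.
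\]
Finally, let $D\in\mathcal F$ and $E,E'\subset W$. By Lemma \ref{labels}, $P(E)y_i^*Dy_{i'}P(E')=0$ whenever $E\cap E'=\emptyset$, and $P(E)y_i^*Dy_iP(E)=P(E)(\Tr D)P(E)$. Expanding $T^*DT$ now gives $\Psi(\Tr D)$.
\end{proof}

We also need a form of the Cuntz--Pedersen comparison theorem \cite{CP79}.

\begin{lem}\label{cuntzped}
Let $\D$ be a unital $\Cs$-algebra and $p,q\in\D_+$, with $q$ full. Suppose that $\tau(p)\leq\tau(q)$ for every tracial state $\tau$ of $\D$. For every $\eps>0$ there are $x_1,\dots,x_m\in\D$ with $\sum_jx_jx_j^*\leq q$ and $\sum_jx_j^*x_j\geq p-\eps$.
\end{lem}
\begin{proof}
For $d\in\D_+$, let $K(d)$ be the set of finite sums $\sum_jx_j^*x_j$ with $\sum_jx_jx_j^*\leq d$. It is convex and contains $d$. If the conclusion fails, Hahn--Banach gives a state $\psi$ with $\sup\psi(K(q))\leq\psi(p)-\eps$. The function $\theta(d)=\sup\psi(K(d))\in[0,\infty]$ is homogeneous, monotone and superadditive, and $\theta(q)<\psi(p)\leq\theta(p)$.

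Suppose that $d=\sum_iw_iw_i^*$ and $\sum_jx_jx_j^*\leq d$. For $\eta>0$, put $x_{ij}=w_i^*(d+\eta)^{-1/2}x_j$. Then $\sum_jx_{ij}x_{ij}^*\leq w_i^*w_i$, and $\sum_ix_{ij}^*x_{ij}=x_j^*d(d+\eta)^{-1}x_j$ is within $\eta$ of $x_j^*x_j$. It follows that
\[
\theta\Big(\sum_iw_iw_i^*\Big)\leq\sum_i\theta(w_i^*w_i).
\]
So $\theta$ is additive and $\theta(ww^*)=\theta(w^*w)$. Writing $1=\sum_iz_iqz_i^*$, we get $1\leq\theta(1)\leq\sum_i\|z_i\|^2\theta(q)<\infty$. Thus $\theta/\theta(1)$ extends to a tracial state that contradicts the hypothesis.
\end{proof}

We now use $T+T^*$ in the way that Haagerup and Thorbj{\o}rnsen use free and Gaussian coefficients in \cite{Ha14,HT99}.

\begin{thm}\label{allreps}
Every nonzero quotient of $\A=\Cs_\pi\Gamma$ satisfies the conclusions of Theorem \ref{B}, and its tracial state, if there is one, vanishes on $\Gamma\setminus N$.
\end{thm}
\begin{proof}
\emph{Traces.} If $g\notin N$, then $P(U)\pi(g)P(U)=0$ for some nonempty open $U$. By \eqref{mostP} and the first claim of Lemma \ref{powers}, every tracial state vanishes on $\pi(g)$. Since $\pi(N)$ consists of scalars, $\A$ and its quotients have at most one tracial state.

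\emph{Comparison in $\A$.} Let $a,b\in\D=\M_r(\A)$ be positive contractions with $b$ full, and assume $d_\tau(a)<d_\tau(b)$ if $\A$ has a tracial state $\tau$. Fix $\eta>0$, and put $a_0=(a-\eta)_+$ and $p=\min(a/\eta,1)$, so that $pa_0=a_0$. It suffices to show that $a_0\precsim b$.

If $\tau$ exists, then $\tau(p)\leq d_\tau(a)$, and we choose $q=b^{1/k}$ and real numbers $\alpha,\beta,\beta'$ with $\tau(p)<\alpha<\beta<\beta'<\tau(q)$. Otherwise, we take $q=b$ and any $0<\alpha<\beta<\beta'$. Choose $\eps>0$ with $\alpha+\eps<\beta-(\beta+1)\eps$.

Apply Lemma \ref{cuntzped} to the pair $(\beta'e_{11},q)$ with error $\beta'-\beta$, and let $B$ be the matrix formed by the first columns of the resulting elements. Apply it also to $(p,\alpha e_{11})$ with error $\eps$. The resulting elements are supported on the first row; let $C$ be the matrix whose columns are the adjoints of these rows. After padding with zeros, $B,C\in\M_{r,m}(\A)$ satisfy
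\[
BB^*\leq q\leq1,\qquad\Tr(B^*B)\geq\beta,\qquad CC^*\geq p-\eps,\qquad\Tr(C^*C)\leq\alpha.
\]
Take $T$ from Proposition \ref{toeplitz} for $\mathcal F=\{B^*B,C^*C\}$ and a tolerance $\eps'\leq\eps$ with $(\beta+1)\eps'\|C\|^2\leq\eps$. Then $T^*B^*BT\geq\beta-(\beta+1)\eps'$ and $T^*C^*CT\leq\alpha+\eps'$. So the operators $S=BTC^*$ and $R=CTB^*$ satisfy
\[
S^*S\geq\beta CC^*-\eps\geq\beta p-(\beta+1)\eps,\qquad\|R\|^2\leq\alpha+\eps.
\]
The element $y=S+R^*=B(T+T^*)C^*$ lies in $\D$. For $\xi\in\Hi^r$ with $p\xi=\xi$, we have $\|y\xi\|\geq\kappa\|\xi\|$, where
\[
\kappa=\sqrt{\beta-(\beta+1)\eps}-\sqrt{\alpha+\eps}>0.
\]
Thus $\kappa^2a_0^2\leq a_0y^*ya_0$. Since $yy^*$ is dominated by a multiple of $BB^*\leq q$, we get $a_0\precsim y^*y\precsim b$.

\emph{Comparison in a quotient $\A/J$.} Lift the given $a,b\in\M_r(\A/J)_+$ to $\tilde a,\tilde b\in\D_+$. As $b$ is full, $k_0=1-\sum_iz_i^*\tilde bz_i$ lies in $\M_r(J)$ for suitable $z_i\in\D$. With $k=|k_0|$, the element $\tilde b\oplus k$ is full. Suppose that $\A$ has a tracial state $\tau$. If $\tau(J)=0$, then $\tau$ descends to $\A/J$, and $d_\tau(\tilde a)<d_\tau(\tilde b\oplus k)$ by hypothesis. If $\tau(J)\neq0$, we obtain the same inequality by adding to $k$, as direct summands, enough copies of an element of $J_+$ with nonzero trace. In every case $\tilde a\precsim\tilde b\oplus k$, and so $a\precsim b$.

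\emph{Simple quotients.} A simple quotient without a tracial state is purely infinite by the above. A simple quotient with a tracial state has strict comparison. It is infinite-dimensional, because representatives of the infinitely many cosets of $N$ are orthonormal for the trace. Theorem \ref{known} finishes the proof.
\end{proof}

\begin{cor}\label{faithful}
Suppose that $\Gamma\acts X$ is faithful and not topologically free. Let $\pi$ be any injective unitary representation of $\Gamma$ such that $\Cs_\pi\Gamma$ is simple. Then either $\Cs_\pi\Gamma$ is purely infinite and selfless with respect to every state, or $\Cs_\pi\Gamma=\Cs_r\Gamma$ and it is selfless with respect to the canonical trace.
\end{cor}
\begin{proof}
Let $U$ be nonempty and open. We first show that the dimensions of the irreducible representations of $\Cs(\pi(\Gamma_U))$ have no finite bound. Take $W$ and $h_1,\dots,h_m$ from Lemma \ref{rigid}, and non-commuting $g,g'\in\Gamma_W$. As $\pi$ is injective, $\pi(g)$ and $\pi(g')$ fail to commute in some irreducible representation $\theta$ of $\Cs(\pi(\Gamma_U))$. Elements with disjoint supports commute, so $\theta(\pi(h_jgh_j^{-1}))$ commutes with $\theta(\pi(h_kg'h_k^{-1}))$ exactly when $j\neq k$. The $m$ operators $\theta(\pi(h_jgh_j^{-1}))$ are therefore linearly independent, and $(\dim\theta)^2\geq m$.

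Consequently, for every $k$, the algebra $M_U=\pi(\Gamma_U)''$ is not a direct sum of algebras of type $\mathrm I_d$ with $d<k$. So it contains partial isometries $w_1,\dots,w_k$ with a common nonzero initial projection and pairwise orthogonal final projections $p_j$. Let $\xi$ be a unit vector in the initial space. If $gU\cap U=\emptyset$, the projections $p_j'=\pi(g)p_j\pi(g)^*\in M_{gU}$ commute with $M_U$. Since $\pi(g)w_j\xi$ lies in the range of $p_j'$, we get
\[
\frac1k\sum_j|\langle\pi(g)w_j\xi,w_j\xi\rangle|\leq\frac1k\sum_j\|p_j'w_j\xi\|\leq\frac1k\sum_j\|p_j'\xi\|\leq\frac1{\sqrt k}.
\]
Letting $k\to\infty$ gives a state of $\Cs_\pi\Gamma$ that vanishes on $\pi(g)$ whenever $gU\cap U=\emptyset$.

Now let $U$ shrink to a point $x$. A weak$^*$ cluster point of these states vanishes on $\pi(\Gamma\setminus\Gamma_x)$. Its GNS representation is $\Ind_{\Gamma_x}^\Gamma\sigma$, where $\sigma$ is the GNS representation of its restriction to $\Gamma_x$. By simplicity, $\Cs_\pi\Gamma=\Cs_{\Ind_{\Gamma_x}^\Gamma\sigma}\Gamma$, so Theorem \ref{allreps} applies. A tracial state must be the canonical one, and then $\Cs_\pi\Gamma=\Cs_r\Gamma$ by simplicity.
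\end{proof}

\section{An application: C*-algebras associated with homeomorphisms of compact groups}

A fixed point $p$ of a homeomorphism $g$ is \emph{attracting} if it has an open neighborhood $O$ such that every neighborhood of $p$ contains $g^kO$ for all large $k$. Its \emph{basin} is the open set $\bigcup_{k\geq0}g^{-k}O$. If $g\in\Gamma$ and $\Gamma\acts X$ is minimal, then $O$ is compressible.

\begin{prop}\label{sink}
Let $X$ be a compact metrizable group with Haar probability measure $\mu$, and let $\Gamma$ be a countable group of homeomorphisms of $X$. Suppose that $\Gamma$ contains a dense group of left translations, and an element $g$ with an attracting fixed point $p$ whose basin $B$ satisfies $\mu(B)>1/2$. Then $X$ is a compressible $\Gamma$-boundary.
\end{prop}
\begin{proof}
The action is minimal, so $X$ is compressible. Let $K$ be the orbit closure of a probability measure. It suffices to find one Dirac measure in $K$. By density, $K$ is invariant under all left translations. The function $(\nu,y)\mapsto\nu(\{y\})$ is upper semicontinuous on $K\times X$, so it attains its maximum $\alpha$ at some pair $(\nu,y)$.

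Suppose that $\alpha<1$, and write $\nu=\alpha\delta_y+(1-\alpha)\nu'$. By Fubini's theorem,
\[
\int_X1_B(sy)\,\nu'(s^{-1}B)\,d\mu(s)=\int_X\mu(By^{-1}\cap Bz^{-1})\,d\nu'(z)\geq2\mu(B)-1>0.
\]
Hence $(s\nu)(B)>\alpha$ for some $s\in X$. Every point of $B$ converges to $p$ under iteration of $g$. So any cluster point of $(g^ks\nu)_k$ is an element of $K$ with an atom of mass greater than $\alpha$ at $p$. This contradiction shows that $\alpha=1$.
\end{proof}

\begin{cor}\label{torus}
Let $X$ and $\Gamma$ be as in Proposition \ref{sink}, with $\#X>1$, and let $x\in X_0$. Then $\Cs_{\lambda_{\Gamma/\Gamma_x}}\Gamma$ is selfless with respect to its canonical vector state. It is purely infinite if some nontrivial element of $\Gamma$ fixes a nonempty open set pointwise, and it equals $\Cs_r\Gamma$ otherwise. The second case occurs when $X=\T^d$ and $\Gamma$ consists of real-analytic maps.
\end{cor}
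\begin{proof}
Apply Theorem \ref{A} to the trivial character. The last assertion follows from the identity theorem for real-analytic maps.
\end{proof}

For $d\geq2$, none of these actions on $\T^d$ is extremely proximal. Indeed, the complement of a small ball contains a non-contractible loop, which no homeomorphism can move into a ball. The following example shows that $1/2$ is optimal, and completes the proof of Theorem \ref{C}.

\begin{exl}
On $\mathbb R/\mathbb Z$, let $\Gamma$ be generated by an irrational rotation, the rotation by $1/2$, and the diffeomorphism $g(t)=t-\frac1{100}\sin(4\pi t)$. The point $0$ is attracting for $g$, and its basin $(-\frac14,\frac14)$ has measure exactly $1/2$. The action is real-analytic, so generic stabilizers are trivial. However, the rotation by $1/2$ is central in $\Gamma$, so $\Cs_r\Gamma$ is not simple. Selfless algebras are simple \cite[Theorem 3.1]{Ro25}, so it is not selfless.
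\end{exl}

\end{document}
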